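# Joyce vertex algebras in complex oriented homology and over the sphere spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Upmeier extended Joyce's vertex algebra to complex oriented homology, but obtained only a nonlocal vertex $F$-algebra unless the defining K-theory class is doubled. We remove the doubling. Under their hypotheses, locality can be achieved for every input if and only if the coefficient $F_{11}$ of the formal group law is divisible by $2$. For the remaining theories, which include K-theory and complex bordism, there is an obstruction detected on loops. It is the only obstruction for spaces with countable free homology. For coherent input data we eliminate both the obstruction and the complex orientation: a natural Thom spectrum is a vertex algebra in the stable homotopy category.

## 1. Introduction

### 1.1 Setting

Write $P=BU(1)=\mathbb{CP}^\infty$. Spaces are CW complexes. Ring spectra are unital, associative and commutative up to homotopy, and $\otimes$ between spectra is the smash product.

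A **datum** $(X,\theta)$ consists of:

- a homotopy associative and commutative H-space $(X,+,0)$;
- a homotopy action $(L,x)\mapsto Lx$ of $P$, with $L(x+y)\simeq Lx+Ly$ and $L0\simeq0$;
- a class $\theta\in KU^0(X\times X)$ whose pullbacks satisfy
$$\theta(x+x',y)=\theta(x,y)+\theta(x',y),\qquad \theta(Lx,y)=L\,\theta(x,y),\qquad \theta(y,x)=\overline{\theta(x,y)}.$$

These are exactly the hypotheses of [GU, Theorem 1.2]. For $\alpha,\beta\in\pi_0X$, let $\chi(\alpha,\beta)$ be the rank of $\theta$ on $X_\alpha\times X_\beta$.

Let $E$ be a ring spectrum with complex orientation $\xi$ and coefficient ring $R$. Its formal group law is $F(z,w)=z+w+F_{11}zw+\cdots$, with inverse $\iota(z)$. Put
$$V=\bigoplus_\alpha E_{*-\chi(\alpha,\alpha)}(X_\alpha).$$
We write $\deg a$ for the degree in $V$ and $|a|$ for the unshifted degree. Formal variables have degree $-2$, and $V((z))=V[[z]][z^{-1}]$. The symbol $i_{z,w}$ denotes expansion in nonnegative powers of $w$.

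A **vertex $F$-algebra** [Li, GU] is a graded $R$-module $V$ with $\Omega\in V_0$ and graded linear maps $D(z):V\to V[[z]]$ and $Y:V\otimes_RV\to V((z))$ such that:

- **(V1)** $D(0)=\mathrm{id}$, $D(z)D(w)=D(F(z,w))$ and $D(z)\Omega=\Omega$.
- **(V2)** $Y(\Omega,z)=\mathrm{id}$ and $Y(a,z)\Omega\in a+zV[[z]]$.
- **(V3)** $Y(D(w)a,z)=i_{z,w}Y(a,F(z,w))$.
- **(V4)** $Y(Y(a,z)b,w)c$ and $i_{z,w}Y(a,F(z,w))Y(b,w)c$ agree after multiplication by a power of $F(z,w)$.
- **(V5)** $Y(a,z)b=(-1)^{\deg a\deg b}D(z)Y(b,\iota(z))a$.

Without (V5) the structure is called *nonlocal*.

Let $t(z)=\sum t_kz^k$, where the $t_k\in E_{2k}(P)$ are dual to the powers of $\xi$. For a finite complex $K$ and $\zeta\in KU^0(K)$, let $C_z(\zeta)\in E^*(K)((z))^\times$ be the natural class that takes sums to products and a line bundle $L$ to $F(z,c_1^E(L))$ [GU, Theorem 1.1]. Every homology class comes from a finite complex, so cap product with $C_z(\theta)$ is defined.

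A vertex $F$-algebra structure on $V$ is of **Joyce type** if $\Omega$ is the class of $0\in X$ and
$$Y(a,z)b=\pm\, m_*\Big(t(z)\times\big((a\times b)\cap\kappa\,C_z(\theta)\big)\Big),\qquad m(L,x,y)=Lx+y. \tag{1}$$
Here $\kappa$ is any unit of $E^0(P\times X^2)\subset E^*(X^2)[[z]]$, and the sign depends only on the components and degrees of $a,b$. The class $C_z(\theta)$ is the localized Euler class of $L\otimes\theta$, so allowing $\kappa$ means allowing every choice of Thom class.

### 1.2 Previous results

Joyce [Jo] constructed such a structure for every datum when $E$ is ordinary homology.

For general $E$, Gross and Upmeier [GU, Theorem 1.2] proved that (1), with $\kappa=1$ and no sign, is a *nonlocal* vertex $F$-algebra. They obtain (V5) only with the kernel $C_z(\theta)C_{\iota(z)}(\bar\theta)$. This gives a structure of Joyce type for the different datum $(X,2\theta)$.

In K-homology, Liu [Liu] constructed multiplicative vertex algebras for classes of the form $\zeta(x,y)+\overline{\zeta(y,x)}$; see also Bu [Bu]. For Calabi–Yau fourfolds, where $\theta$ need not have this form, Bojko, Kuhn, Liu and Thimm [BKLT] invert $2$ and symmetrize Euler classes by $\det^{1/2}$. Upmeier [Up] constructed a Lie algebra from any vertex $F$-algebra, and this requires (V5).

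### 1.3 New results

Call a datum **loop-even** if, for every loop $\gamma:S^1\to X$, the class $(\gamma\times\gamma)^*\theta$ has even first Chern number on $S^1\times S^1$. This is automatic when the components of $X$ are simply connected. It places no condition on the ranks $\chi$.

**Theorem A.** *Let $(X,\theta)$ be any datum and $E$ any complex oriented ring spectrum.*

1. *If $F_{11}\in2R$, then $V$ is a vertex $F$-algebra of Joyce type.*
2. *If $F_{11}\notin2R$ and the datum is not loop-even, then $V$ has no structure of Joyce type.*
3. *If the datum is loop-even and $H_*(X;\mathbb Z)$ is a countable free abelian group, then $V$ is a vertex $F$-algebra of Joyce type. The same holds for every datum pulled back from this one along a homotopy equivariant H-map.*

So for countable free homology, **a structure of Joyce type exists if and only if $F_{11}\in2R$ or the datum is loop-even**. The condition $F_{11}\in 2R$ holds for ordinary homology and whenever $2$ is invertible. It fails for $KU$ and $MU$, where part 3 gives integral structures. Data that are not loop-even exist (§8), so the hypothesis in part 1 is optimal.

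The second theorem removes the obstruction by twisting. It applies to *Hermitian data* (§5), for which the identities of a datum hold coherently. Such a datum determines a virtual real bundle $T$ on $X$ with complexification $\theta(x,x)$. A *vertex spectrum* (§7) is a vertex algebra in the stable homotopy category, with Laurent series replaced by the circle Tate construction.

**Theorem B.** *For every Hermitian datum the following hold.*

1. *The Thom spectrum $X^T$ is a vertex spectrum. So is $E\otimes X^T$ for every ring spectrum $E$, complex orientable or not.*
2. *For every complex oriented $E$, the module $E_*(X^T)$ is a vertex $F$-algebra.*
3. *If moreover $T$ is $E$-orientable, the Thom isomorphism carries this to a structure of Joyce type on $V$.*

Parts 1 and 2 need no hypothesis on torsion or parity and no choice of signs. For the untwisted module $V$, when $F_{11}\notin 2R$ and $H_*(X;\mathbb Z)$ is not countable free, we prove necessary conditions and sufficient conditions but not a complete criterion.

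Several ingredients are borrowed. Section 2 refines the calculation of [Jo, GU]. The odd coordinates of §3 are the formal group analogue of the $\det^{1/2}$ symmetrization. The relation between signs and orientations comes from [Jo, JTU]. The $n$-point operations built from Euler classes follow [Bu]. The interpretation of Tate cohomology as Laurent series is classical [GM].

## 2. A cocycle criterion

**Lemma 2.1.** *To obtain a vertex $F$-algebra it suffices to verify (V1), (V5) and the following.*

- **(V2′)** $Y(\Omega,z)=\mathrm{id}$ *and* $Y(a,z)\Omega=D(z)a$.
- **(V4′)** *With $s=F(z,w)$, the series $Y(Y(a,z)b,w)c\in V((w))((z))$ and $Y(a,s)Y(b,w)c\in V((s))((w))$ are expansions of one element of $V[[z,w]][z^{-1},w^{-1},s^{-1}]$.*

*Proof.* (V2) is clear, and clearing the pole in $s$ gives (V4). Put $b=\Omega$ in (V4), and take $N$ so large that $s^NY(a,s)c$ is a power series. Then
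$$s^NY(D(z)a,w)c=s^N\,i_{w,z}Y(a,s)c.$$
Since $s$ is a unit of $R((w))[[z]]$, (V3) follows. ∎

For a degree zero unit $h\in R[[z]]$ and $\zeta\in KU^0(Z)$, let $h[\zeta]\in E^0(Z)^\times$ be the multiplicative characteristic class with $h[L]=h(c_1^EL)$. Put $g(z)=\iota(z)/z$.

We use the same letter $z$ for a formal variable, for the coordinate on a copy of $P$, and for its tautological line. The line $s=z\otimes w$ corresponds to the series $F(z,w)$, and the dual line $\bar z$ to $\iota(z)$. Checking on line bundles and using the splitting principle gives
$$C_{\iota(z)}(\bar\zeta)=g[z\otimes\zeta]\,C_z(\zeta),\qquad C_z(w\otimes\zeta)=i_{z,w}C_{F(z,w)}(\zeta). \tag{2}$$
The second identity is read on $\mathbb{CP}^k\times K$ for every $k$, that is, modulo $w^{k+1}$.

**Proposition 2.2.** *Suppose that $u\in E^0(X^2)^\times$ and $d\in E^0(P\times X)^\times$ satisfy:*

- **(K1)** $u(x,0)=u(0,x)=1$ *and* $u(x,y)u(x+y,v)=u(x,y+v)u(y,v)$;
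- **(K2)** $d(1,x)=d(L,0)=1$ *and* $d(L\otimes L',x)=d(L,L'x)d(L',x)$;
- **(K3)** $d(L,x+y)u(x,y)=u(Lx,Ly)d(L,x)d(L,y)$;
- **(K4)** $u(x,y)=(-1)^{\chi(\alpha,\alpha)\chi(\beta,\beta)}g[\theta(x,y)]\,u(y,x)$ *on* $X_\alpha\times X_\beta$.

*Then $V$ is a vertex $F$-algebra of Joyce type, with $\kappa=d(z,x)u(zx,y)$.*

*Proof.* Let $K$ be a finite complex, $c\in E_*(K)$, $f:P^n\times K\to X$, and $\varphi\in E^*(P^n\times K)$ of even degree. Write
$$[f\mid\varphi]_c=f_*\big((t(z_1)\times\dots\times t(z_n)\times c)\cap\varphi\big).$$
Since $t(z)\cap\xi=z\,t(z)$, this is linear in $\varphi$ over power series in the $z_i$. It therefore extends to localizations.

The diagonal, product and conjugation of $P$ act by
$$t(z)\mapsto t(z)\times t(z),\qquad t(z)\times t(w)\mapsto t(F(z,w)),\qquad t(z)\mapsto t(\iota(z)).$$
So substitutions of formal variables agree with the corresponding substitutions of lines.

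Let $x,y,v$ be inclusions of finite subcomplexes carrying $a,b,c$. Suppose $a$ lies on $X_\alpha$ and $b$ on $X_\beta$, and put $p=\chi(\alpha,\alpha)$ and $p'=\chi(\beta,\beta)$. Define
$$D(z)a=[zx\mid d(z,x)]_a,$$
$$Y(a,z)b=(-1)^{p|b|}\,[zx+y\mid d(z,x)u(zx,y)C_z(\theta(x,y))]_{a\times b}.$$
These maps are graded linear. They preserve degree because $\chi(\alpha+\beta,\alpha+\beta)=p+p'+2\chi(\alpha,\beta)$.

For $f$ with values in $X_\alpha$, the projection formula gives
$$D(w)[f\mid\varphi]_a=[wf\mid\varphi\,d(w,f)]_a,$$
$$Y([f\mid\varphi]_a,w)[f'\mid\varphi']_b=(-1)^{p|b|}[wf+f'\mid\varphi\varphi'\,d(w,f)u(wf,f')C_w(\theta(f,f'))]_{a\times b}.$$
The last formula is read modulo arbitrary powers of the earlier variables. Axioms (V1) and (V2′) follow from (K1), (K2) and $\theta(x,0)=\theta(0,x)=0$.

*Axiom (V4′).* Both iterated products have the sign $(-1)^{p|b|+(p+p')|c|}$ and the underlying map $sx+wy+v$. Their unit factors are
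$$d(z,x)u(zx,y)\,d(w,zx+y)u(sx+wy,v)\quad\text{and}\quad d(w,y)u(wy,v)\,d(s,x)u(sx,wy+v).$$
Both equal $d(s,x)d(w,y)u(sx,wy)u(sx+wy,v)$: the first by (K3) and (K2), the second by (K1). The remaining factors are
$$C_z(\theta(x,y))\,C_w(z\otimes\theta(x,v))\,C_w(\theta(y,v))$$
and
$$C_s(\bar w\otimes\theta(x,y))\,C_s(\theta(x,v))\,C_w(\theta(y,v)).$$
By (2), these are the two required expansions of $C_z(\theta(x,y))C_s(\theta(x,v))C_w(\theta(y,v))$.

*Axiom (V5).* We have
$$D(z)Y(b,\iota(z))a=(-1)^{p'|a|+|a||b|}\big[zx+y\ \big|\ d(\bar z,y)u(\bar zy,x)d(z,\bar zy+x)\,C_{\iota(z)}(\overline{\theta(x,y)})\big]_{a\times b}.$$
By (K3) and (K2), the unit factor is $d(z,x)u(y,zx)$. By (2) and (K4), the whole kernel is then
$$(-1)^{pp'}d(z,x)u(zx,y)C_z(\theta(x,y)).$$
So the expression differs from $Y(a,z)b$ by the sign $(-1)^{(|a|+p)(|b|+p')}$, as required. ∎

Conditions (K1)–(K4) are preserved by pullback of data and by ring maps preserving the complex orientation.

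## 3. Proof of Theorem A(1)

An *odd coordinate* is a homogeneous series $o(z)=z+\cdots$ with $o(\iota(z))=-o(z)$.

**Lemma 3.1.** *If $zh(z)$ is an odd coordinate, then $u=\epsilon\,h[\theta]$ and $d=1$ satisfy (K1)–(K4) for suitable signs $\epsilon(\alpha,\beta)$.*

*Proof.* Modulo $2$, the expression $\chi(\alpha,\beta)+\chi(\alpha,\alpha)\chi(\beta,\beta)$ is an alternating bilinear form on $(\pi_0X)^{\rm gp}\otimes\mathbb F_2$. Choose an ordered basis and take the upper triangular part of this form. This gives a bimultiplicative $\epsilon$ with
$$\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{\chi(\alpha,\beta)+\chi(\alpha,\alpha)\chi(\beta,\beta)}.$$
Then $u$ is bimultiplicative and $u(Lx,Ly)=u(x,y)$, which gives (K1)–(K3). Oddness says $g(z)h(\iota(z))=-h(z)$. Hence $g[\theta]h[\bar\theta]=(-1)^{\chi(\alpha,\beta)}h[\theta]$, which gives (K4). ∎

It remains to show that one divisibility condition produces an odd coordinate. This uses the commutativity of the ring spectrum $E$.

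**Proposition 3.2.** *If $F_{11}\in2R$, then $F$ has an odd coordinate.*

*Proof.* **Step 1: $F(z,z)\in2R[[z]]$.** We use two published results.

- By Strickland [St, Proposition 3.1 and its proof], the $MU$-module $MU/2$ has a unital associative product. It differs from its opposite by $c\circ(\partial\otimes\partial)$, where $\partial:MU/2\to\Sigma MU$ is the boundary map and $c\in\pi_2(MU/2)$.
- By Würgler [Wü] and Pazhitnov–Rudyak [PR], a homotopy commutative ring spectrum in which $2=0$ is a sum of suspensions of $H\mathbb F_2$.

An $MU$-module map $MU\otimes Z\to MU\otimes Z'$ is the same as a map $Z\to MU\otimes Z'$. Composites and tensor products of such maps are computed using only the product of $MU$ in the homotopy category. So Strickland's product and its identities can be pushed forward along the orientation $MU\to E$. This makes $E/2$ a unital associative ring spectrum in which $2=0$.

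The group $\pi_2(MU/2)\cong\mathbb Z/2$ is generated by $F_{11}$, which maps to zero in $\pi_2(E/2)$ by assumption. Thus $E/2$ is commutative, and is a sum of suspensions of $H\mathbb F_2$.

The squaring map of $P$ is zero on reduced mod $2$ homology, hence on reduced $E/2$-cohomology. So $F(\xi,\xi)$ maps to zero in $(E/2)^2(P)$, and is therefore divisible by $2$.

**Step 2.** By Lazard's theorem [Ad, II.7], the Lazard ring is $\mathbb L=\mathbb Z[x_1,x_2,\dots]$. Modulo decomposables the universal law is
$$z+w+\sum_{k\ge2}x_{k-1}\frac{(z+w)^k-z^k-w^k}{e_k},$$
where $e_k=\ell$ if $k$ is a power of a prime $\ell$, and $e_k=1$ otherwise.

Let $v_n$ be the coefficient of $z^{2^n}$ in the universal $F(z,z)$, for $n\geq1$. It is an odd multiple of $x_{2^n-1}$ modulo decomposables. We may therefore replace the generator $x_{2^n-1}$ by a generator $x'_n\equiv v_n\pmod{2\mathbb L}$. By Step 1, the map $\mathbb L\to R$ extends to the graded polynomial ring
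$$\mathbb L'=\mathbb L[x'_1/2,x'_2/2,\dots]\subset\mathbb L\otimes\mathbb Q.$$

Over $\mathbb L'/2$, all the $v_n$ vanish. The lowest term of a nonzero endomorphism of a formal group law is additive, so in characteristic $2$ its exponent is a power of $2$. Hence $F(z,z)=0$ over $\mathbb L'/2$, that is, $\iota(z)\equiv z\pmod 2$.

Since $\mathbb L'$ is torsion-free, $(z-\iota(z))/2$ is an odd coordinate over $\mathbb L'$. Its image is an odd coordinate over $R$. ∎

Together with Lemma 3.1 and Proposition 2.2, this proves Theorem A(1).

## 4. Proof of Theorem A(2)

Suppose that $V$ has a structure of Joyce type and that $(\gamma\times\gamma)^*\theta$ has odd Chern number. We show that $F_{11}=0$ in the commutative ring $\bar R=R/2$. We work modulo $2$, so all signs disappear.

Let $\Sigma=S^1\times S^1$, and let $x,y:\Sigma\to X$ be the composites of $\gamma$ with the two projections. Then
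$$E^*(\Sigma)/2=\bar R[\sigma_1,\sigma_2]/(\sigma_1^2,\sigma_2^2).$$
On $\Sigma$ we have $\theta=(r-1)+H$, where $r$ is the rank and $H$ is a line bundle of odd degree. The bundle $H$ is pulled back from $S^2$, so $c_1^E(H)\equiv\sigma_1\sigma_2$. Thus
$$C_\tau(\theta)=\tau^{r-1}F(\tau,\sigma_1\sigma_2)=\tau^r\big(1+(\tau^{-1}+\psi(\tau))\sigma_1\sigma_2\big) \tag{3}$$
for a power series $\psi$.

Axioms (V2) and (V5) give $D(w)a=Y(a,w)\Omega$, so $D$ is determined by (1). Put $\tau=F(z,\iota(w))$, and let $\varepsilon:V\to\bar R$ be induced by $X\to\mathrm{pt}$. For $a,b\in E_*(S^1)$, formula (1) gives
$$\varepsilon\big(D(w)Y(\gamma_*a,\tau)\gamma_*b\big)=\langle a\times b,S\rangle,\qquad S=\kappa(w,\tau x+y,0)\,\kappa(\tau,x,y)\,C_\tau(\theta).$$
Here $S$ is a unit of $(E^*(\Sigma)/2)[[z,w]][\tau^{-1}]$, and its two $\kappa$ factors are invertible power series.

Exchanging $z$ and $w$ sends $\tau$ to $\iota(\tau)$. By (V5) and (V1),
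$$D(w)Y(\gamma_*a,\tau)\gamma_*b=\pm D(z)Y(\gamma_*b,\iota(\tau))\gamma_*a.$$
The classes $a\times b$ include a basis dual to $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$. Hence $S$ is invariant under the simultaneous exchanges $z\leftrightarrow w$ and $\sigma_1\leftrightarrow\sigma_2$.

For a unit $\nu=\nu_0+\nu_1\sigma_1+\nu_2\sigma_2+\nu_3\sigma_1\sigma_2$, put
$$\delta(\nu)=\nu_3/\nu_0-\nu_1\nu_2/\nu_0^2.$$
Direct multiplication shows $\delta(\nu\nu')=\delta(\nu)+\delta(\nu')$. Also $\delta$ is unchanged by $\sigma_1\leftrightarrow\sigma_2$. So $\delta(S)$ is symmetric in $z,w$.

By (3), $\delta(S)=\tau^{-1}+\varphi(z,w)$ with $\varphi\in\bar R[[z,w]]$. Therefore
$$\frac1\tau-\frac1{\iota(\tau)}=\varphi(w,z)-\varphi(z,w).$$
The right side has constant term zero. Since $\iota(\tau)=-\tau+F_{11}\tau^2+\cdots$, the left side is, modulo $2$, a power series with constant term $F_{11}$. As $\tau$ is not a zero divisor, $F_{11}=0$ in $\bar R$. ∎

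## 5. Hermitian forms

From now on we work in $\infty$-categories. We use two standard facts.

- Conjugation acts on the $E_\infty$-ring $KU$, with $KU^{hC_2}=KO$ ([At], [Ro, Proposition 5.3.1]).
- The map $\coprod BU(k)\to\Omega^\infty KU$ is a conjugation-equivariant map of $E_\infty$-semirings (see [GGN]). Both it and the induced map $\coprod BO(k)\to\Omega^\infty KO$ are additive group completions.

For a $KU$-module $A$ with conjugate $\bar A$, the space of *Hermitian forms* is
$$\mathcal H(A)=\operatorname{Map}_{KU}(A\otimes_{KU}\bar A,KU)^{hC_2},$$
where $C_2$ swaps the factors and conjugates. This is a contravariant functor to grouplike $E_\infty$-spaces. Put
$$\mathcal H_n=\mathcal H(KU^{\oplus n})\simeq(\Omega^\infty KO)^n\times(\Omega^\infty KU)^{\binom n2}.$$

Let $\mathcal H_n^+$ be the space of matrices $W=(W_{ij})$ of finite-dimensional complex inner product spaces, equipped with an antiunitary involution of $\bigoplus W_{ij}$ that exchanges $W_{ij}$ and $W_{ji}$. Then $\mathcal H_n$ is the group completion of $\mathcal H_n^+$ under direct sum. We identify a space with antiunitary involution with its real subspace. Thus the diagonal entries and their sum $\operatorname{tr}W$ are real.

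A *substitution matrix* is an $m\times n$ matrix $\Lambda$ with one complex line in each column and zeros elsewhere. Pulling back forms along its transpose gives an $E_\infty$-map
$$\mathcal H_n\to\mathcal H_m,\qquad W\mapsto\Lambda W\Lambda^*.$$
By the semiring property, on $\mathcal H_n^+$ this is the usual matrix product, formed with $\oplus$, $\otimes$ and conjugation. In particular, for a row $\ell=(\ell_1,\dots,\ell_n)$,
$$\ell W\ell^*\simeq\operatorname{tr}W\oplus\bigoplus_{i<j}(\ell_i\otimes\bar\ell_j\otimes W_{ij})_{\mathbb R}. \tag{4}$$
This is linear algebra on $\mathcal H_n^+$, and it extends to $\mathcal H_n$ by group completion.

Fix $q\in\mathcal H(A)$. A point $x\in(\Omega^\infty A)^n$ is a map $KU^{\oplus n}\to A$. Pulling back $q$ gives its *Gram matrix* $\operatorname{Gr}(x)\in\mathcal H_n$. Functoriality of $\mathcal H$ gives equivalences
$$\operatorname{Gr}(\Lambda x)\simeq\Lambda\operatorname{Gr}(x)\Lambda^*, \tag{5}$$
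natural in $x$ and $\Lambda$ and compatible with products of matrices.

For $n=1$, the Gram matrix is a virtual real bundle $T:\Omega^\infty A\to\Omega^\infty KO$ with complexification $q(x,x)$. By (4) and (5),
$$T(x+y)=T(x)+T(y)+q(x,y)_{\mathbb R},\qquad T(Lx)=T(x). \tag{6}$$

**Definition 5.1.** A **Hermitian datum** consists of an $E_\infty$-space $X$ with a coherent action of $P$ by $E_\infty$-maps, a pair $(A,q)$ as above, and a $P$-equivariant $E_\infty$-map $f:X\to\Omega^\infty A$.

Its underlying datum has $\theta(x,y)=q(fx,fy)$. We pull $T$ and $\operatorname{Gr}$ back along $f$. Substitution matrices act coherently on the powers of $X$, so (5) holds for $x\in X^n$.

For a pointed space $J$ we have
$$\mathcal H(KU\otimes J)=\operatorname{Map}_*(J\wedge J,\Omega^\infty KU)^{hC_2},$$
and $T|_J$ is the restriction to the diagonal. The space $S^1\wedge S^1$ with the swap is $\mathbb{CP}^1$ with conjugation. So Atiyah's periodicity theorem [At] gives
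$$\pi_0\mathcal H(\Sigma KU)=\widetilde{KR}(\mathbb{CP}^1)=\mathbb Z\cdot(H-1), \tag{7}$$
where $H$ is the Hopf bundle.

**Lemma 5.2.** *For a loop $\gamma$ in $\Omega^\infty A$, the number $w_1(\gamma^*T)[S^1]$ is the Chern number of $(\gamma\times\gamma)^*q$ modulo $2$.*

*Proof.* Subtract a constant to make $\gamma$ based at $0$. By (6), this changes $\gamma^*T$ by constant and complex classes. It changes $(\gamma\times\gamma)^*q$ by classes pulled back from the circle factors. So neither number changes.

A based loop is a map $\Sigma KU\to A$, so it suffices to check the generator in (7). The Hopf bundle has Chern number $\pm1$, and its real points over $\mathbb{RP}^1$ form the Möbius bundle. ∎

## 6. Proof of Theorem A(3)

Suppose a bounded below spectrum $Z$ has free integral homology. Then $MU\otimes Z$ and $KU\otimes Z$ are free modules on lifts of any homology basis. Indeed, their Atiyah–Hirzebruch spectral sequences are torsion-free at $E^2$ and degenerate rationally, hence degenerate. This applies to all the spaces $P^i\times X^j$.

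Our datum is given only up to homotopy. We first show that it nevertheless comes from a Hermitian form.

**Lemma 6.1.** *If $H_*(X;\mathbb Z)$ is countable and free, there are $(A,q)$ and $f:X\to\Omega^\infty A$ such that, up to homotopy,*
$$f(x+y)=f(x)+f(y),\qquad f(Lx)=Lf(x),\qquad\theta(x,y)=q(fx,fy).$$

*Proof.* On $KU_*(X)$ consider the sesquilinear form $B(a,a')=\langle a\times\bar a',\theta\rangle$. The symmetry of $\theta$ gives $B(a',a)=\pm\overline{B(a,a')}$. So the left and right radicals coincide; call this submodule $I$.

In each degree, $KU_*(X)/I$ is a countable subgroup of a countable product of copies of $\mathbb Z$. Such groups are free, by Specker's theorem [Sp]. Hence $KU_*(X)/I=\pi_*A$ for $A=KU\otimes J$, where $J$ is a wedge of copies of $S^0$ and $S^1$.

Homotopy classes of maps out of a free $KU$-module are the same as maps on homotopy groups. So the quotient map defines $f$, and $B$ defines a class in $\widetilde{KU}{}^0(J\wedge J)$ that pulls back to $\theta$. This pullback is injective and $C_2$-equivariant, so the class is $C_2$-invariant.

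Equivariantly, $J\wedge J$ is a wedge of swapped pairs of spheres, copies of $S^0$, and copies of $\mathbb{CP}^1$. On each summand every invariant class lifts to the homotopy fixed points. This is clear for the first two kinds and follows from (7) for the third. We obtain $q\in\mathcal H(A)$ with $q(fx,fy)=\theta(x,y)$.

Finally, the first two identities for $\theta$ show that $I$ contains
$$\mathrm{sum}_*c-\mathrm{pr}_{1*}c-\mathrm{pr}_{2*}c\qquad\text{and}\qquad\mathrm{act}_*c'-\mathrm{pr}_{2*}(c'\cap L)$$
for all $c\in KU_*(X^2)$ and $c'\in KU_*(P\times X)$. By freeness, this gives the two identities for $f$. ∎

Pull $T$ back along $f$. It satisfies (6) as identities of $KO$-classes, with $\theta$ in place of $q$. Since the datum is loop-even, $T$ is orientable by Lemma 5.2. So each $X_\alpha^T$ has free homology, and $MU\otimes X_\alpha^T$ is free on a basis containing the bottom cell. Projection to that cell is a Thom class. Thus $T$ is $MU$-orientable.

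Let $\zeta$ be an $MU$-orientable virtual real bundle on a space $Z$. Choose a Thom class $U$, and let $U^H$ be the ordinary Thom class it induces. Regard both as classes in $MU_{\mathbb Q}$, using the unit $H\mathbb Q\to MU_{\mathbb Q}$ for the second. Define
$$\rho(\zeta)=U/U^H\in MU_{\mathbb Q}^0(Z)^\times.$$
This class restricts to $1$ at each point. Modulo the image of $MU^0(Z)^\times$, it depends only on the $KO$-class of $\zeta$, is natural, and takes sums to products.

Put $h(z)=\log_F(z)/z$ for the universal law. The ordinary first Chern class maps to $\log_F(\xi)$. So for a complex $\zeta$ with its standard Thom class, $\rho(\zeta_{\mathbb R})=h[\zeta]^{-1}$.

Fix $\rho=\rho(T)$ and set
$$u(x,y)=\epsilon\,h[\theta(x,y)]\,\frac{\rho(x+y)}{\rho(x)\rho(y)},\qquad d(L,x)=\frac{\rho(Lx)}{\rho(x)}.$$
By (6), both are images of *integral* units.

The logarithm is an odd coordinate, so $(\epsilon h[\theta],1)$ satisfies (K1)–(K4) over $MU_{\mathbb Q}$ by Lemma 3.1. The factors of $\rho$ cancel in each of these identities, so $(u,d)$ satisfies them too.

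For $Z=P^i\times X^j$, freeness shows that $MU^0(Z)\to MU^0_{\mathbb Q}(Z)$ is injective. Hence (K1)–(K4) hold over $MU$. Push forward along $MU\to E$, pull back along any map of data, and apply Proposition 2.2. ∎

## 7. Proof of Theorem B

### 7.1 Vertex spectra

For a space $B$, let $\mathrm{Sp}_B=\operatorname{Fun}(B,\mathrm{Sp})$, and let $\Gamma:\mathrm{Sp}_B\to\mathrm{Sp}$ be the limit. We regard spectra as constant families. A line bundle $\lambda$ on $B$ has a zero section $e_\lambda:S^0\to S^\lambda$ in $\mathrm{Sp}_B$.

A *section functor* is an exact lax symmetric monoidal functor $G:\mathrm{Sp}_B\to\mathrm{Sp}$ with a monoidal transformation $\Gamma\to G$. It *inverts $\lambda$* if $G(e_\lambda\otimes N)$ is an equivalence for all $N$. This is the same as inverting $\bar\lambda$. Put
$$G[\lambda^{-1}](N)=\operatorname*{colim}_kG(S^{k\lambda}\otimes N).$$

The fibre of $e_\lambda$ is the unit circle bundle $S(\lambda)_+$, and $S(\lambda)_+\otimes e_\lambda$ is null by radial scaling. So $e_\lambda$ becomes an equivalence after tensoring with the ind-object $(S^{k\lambda})_k$. This ind-object is therefore idempotent, hence a commutative algebra [Lu, §4.8.2].

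It follows that $G[\lambda^{-1}]$ is a section functor inverting $\lambda$, functorially in $G$. It equals $G$ if $G$ already inverts $\lambda$. Thus any $G$ inverting $\lambda_1,\dots,\lambda_k$ receives a monoidal transformation from $\Gamma[\lambda_1^{-1},\dots,\lambda_k^{-1}]$, which we call *expansion*.

Given section functors $G$ on $B$ and $G'$ on $B'$, we get one on $B\times B'$, written $GG'$, by applying $G'$ pointwise in $B$ and then $G$. It inverts two kinds of line bundles:

- those whose restriction to each slice $\{b\}\times B'$ is inverted by $G'$, because equivalences are detected pointwise;
- those pulled back from $B$ and inverted by $G$, because the exact functor $G'$ commutes with tensoring by finite spectra.

On $P$, write $N[[z]]=\Gamma N$ and $N((z))=\Gamma[z^{-1}]N$. The latter is the circle Tate construction. On $P^2$, with $s=z\otimes w$, put $\Gamma_3=\Gamma[z^{-1},w^{-1},s^{-1}]$. Using the coordinates $(z,w)$ and $(s,w)$, the preceding paragraph gives expansions
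$$\Gamma_3N\to N((w))((z)),\qquad\Gamma_3N\to N((s))((w)).$$

**Definition 7.1.** A **vertex spectrum** is a spectrum $\mathbb V$ with maps
$$\Omega:\mathbb S\to\mathbb V,\qquad D:\mathbb V\to\mathbb V[[z]],\qquad Y:\mathbb V\otimes\mathbb V\to\mathbb V((z))$$
such that the following hold up to homotopy.

- **(S1)** $D$ is the identity at the base point of $P$, $D(z)D(w)=D(z\otimes w)$, and $D(z)\Omega=\Omega$.
- **(S2)** $Y(\Omega,z)=\mathrm{id}$ and $Y(-,z)\Omega=D(z)$.
- **(S3)** $Y(Y(-,z)-,w)-$ and $Y(-,s)Y(-,w)-$ are the expansions of one map $\mathbb V^{\otimes3}\to\Gamma_3\mathbb V$.
- **(S4)** $Y(-,z)=D(z)\circ Y(-,\bar z)\circ\mathrm{swap}$.

Composites are formed using the natural maps $GN\otimes N'\to G(N\otimes N')$. In (S4), $D$ is viewed as an endomorphism of the constant family $\mathbb V$ on $P$, so it acts on $\mathbb V((z))$. Conjugation of $P$ acts on $\mathbb V((z))$ because $S^{\bar z}=S^z$.

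### 7.2 Euler maps

Let $\ell=(\ell_1,\dots,\ell_n)$ be a row of line bundles on $B$. Call $G$ *admissible for $\ell$* if it inverts $\ell_i\otimes\bar\ell_j$ for all $i\ne j$.

The $J$-homomorphism gives symmetric monoidal functors on $\mathcal H_n$,
$$W\mapsto S^{\operatorname{tr}W}\in\mathrm{Sp},\qquad W\mapsto S^{\ell W\ell^*}\in\mathrm{Sp}_B.$$
On $\mathcal H_n^+$, the inclusion of the diagonal summand in (4) gives a symmetric monoidal transformation
$$e_\ell(W):S^{\operatorname{tr}W}\longrightarrow G\,S^{\ell W\ell^*}.$$

**Lemma 7.2.** *If $G$ is admissible, then $e_\ell$ extends to a symmetric monoidal transformation on $\mathcal H_n$, uniquely up to homotopy.*

*Proof.* The functor
$$W\mapsto\operatorname{Map}(S^{\operatorname{tr}W},GS^{\ell W\ell^*})\simeq\Omega^\infty G(S^{\ell W\ell^*-\operatorname{tr}W})$$
is lax symmetric monoidal. Its total space $\mathcal E$ is therefore an $E_\infty$-space over $\mathcal H_n$, and the transformations in question are its $E_\infty$-sections. We are given such a section over $\mathcal H_n^+$.

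For $W\in\mathcal H_n^+$, multiplication by $e_\ell(W)$ maps the fibre over $-W$ to the fibre over $0$. By (4), this map is induced by a tensor product of zero sections of the lines $\ell_i\otimes\bar\ell_j$. It is an equivalence because $G$ is admissible. Hence $e_\ell(W)$ is invertible in $\pi_0\mathcal E$.

By the universal property of group completion, $\mathcal H_n^+\to\mathcal E$ extends uniquely over $\mathcal H_n$. By the same property, the extension is a section. ∎

Let $\mathbb V=X^T=\operatorname{colim}_{x\in X}S^{T(x)}$, so that $\mathbb V^{\otimes n}=\operatorname{colim}_{x\in X^n}S^{\operatorname{tr}\operatorname{Gr}(x)}$. For admissible $G$, define
$$Y_\ell:\mathbb V^{\otimes n}\to G\mathbb V$$
by the following composite, which is natural in $x\in X^n$:
$$S^{\operatorname{tr}\operatorname{Gr}(x)}\xrightarrow{\ e_\ell\ }GS^{\ell\operatorname{Gr}(x)\ell^*}\overset{(5)}{\simeq}GS^{T(\ell x)}\longrightarrow G\mathbb V.$$
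The last arrow comes from the structure maps of the colimit. By uniqueness in Lemma 7.2, $Y_\ell$ is compatible with maps of section functors, with pullback in $B$, and with permutations of the indices.

Let $\ell'$ be a row of length $m$ on $B'$, with admissible $G'$. Let $\ell'\circ_k\ell$ be the row on $B\times B'$ obtained by replacing $\ell'_k$ with $\ell'_k\otimes\ell_1,\dots,\ell'_k\otimes\ell_n$. By §7.1, $GG'$ is admissible for it.

**Lemma 7.3.** *Inserting $Y_\ell$ in the $k$-th input of $Y_{\ell'}$ gives $Y_{\ell'\circ_k\ell}:\mathbb V^{\otimes(m+n-1)}\to GG'\mathbb V$.*

*Proof.* Let $\Lambda$ be the block matrix $\operatorname{diag}(1,\dots,1,\ell,1,\dots,1)$ with $\ell$ in row $k$. Then $\ell''=\ell'\Lambda$ equals $\ell'\circ_k\ell$. Put $W=\operatorname{Gr}(x)$.

On the term indexed by $x$, the first operation is
$$S^{\operatorname{tr}W}\to GS^{\operatorname{tr}(\Lambda W\Lambda^*)}\simeq GS^{\operatorname{tr}\operatorname{Gr}(\Lambda x)}\to G(\mathbb V^{\otimes m}).$$
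The first arrow is $e_\ell$ for the relevant $n\times n$ block of $W$, tensored with the identity on the other diagonal entries.

Now use the definition of $Y_{\ell'}$ and the compatibility of (5) with matrix products. The whole composite is, naturally in $x$,
$$S^{\operatorname{tr}W}\to GS^{\operatorname{tr}(\Lambda W\Lambda^*)}\xrightarrow{G e_{\ell'}(\Lambda W\Lambda^*)}GG'S^{\ell''W\ell''^*}\simeq GG'S^{T(\ell''x)}\to GG'\mathbb V.$$

The first two arrows depend only on $W$, and together they form a symmetric monoidal transformation on $\mathcal H_{m+n-1}$. On $\mathcal H^+_{m+n-1}$ this transformation is induced by the inclusions
$$\operatorname{tr}W\subset\operatorname{tr}(\Lambda W\Lambda^*)\subset\ell''W\ell''^*.$$
Their composite is the inclusion of the diagonal summand. By Lemma 7.2, the transformation is $e_{\ell''}$. ∎

### 7.3 Proof of part 1

Set $\Omega=Y_\emptyset$, $D=Y_{(z)}$ and $Y=Y_{(z,1)}$, and note that $Y_{(1)}=\mathrm{id}$. By Lemma 7.3, axioms (S1) and (S2) follow from
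$$(z)\circ_1(w)=(z\otimes w),\quad(z)\circ_1\emptyset=\emptyset,\quad(z,1)\circ_1\emptyset=(1),\quad(z,1)\circ_2\emptyset=(z).$$
Axiom (S3) holds with the map $Y_{(s,w,1)}:\mathbb V^{\otimes3}\to\Gamma_3\mathbb V$, because
$$(w,1)\circ_1(z,1)=(s,w,1)=(s,1)\circ_2(w,1).$$

For (S4), we have $Y(-,\bar z)\circ\mathrm{swap}=Y_\ell$ with $\ell=(1,\bar z)$. Composing with $D(z)$ replaces $\ell x$ by $z\ell x$, through the equivalence
$$S^{\ell W\ell^*}\simeq S^{(z\ell)W(z\ell)^*}$$
given by $z\otimes\bar z\cong1$. This equivalence is monoidal in $W$ and preserves the diagonal summand on $\mathcal H_2^+$. By Lemma 7.2 it carries $e_\ell$ to $e_{z\ell}$. Since $z\ell=(z,1)$, this proves (S4).

For a ring spectrum $E$, combine these operations with the product of $E$ and the maps $E\otimes GN\to G(E\otimes N)$. The latter are natural in $G$ and $N$. As $E$ is unital, associative and commutative, (S1)–(S4) pass to $E\otimes\mathbb V$. ∎

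### 7.4 Proof of part 2

Let $E$ be complex oriented and let $N$ be a homotopy $E$-module. On $P^n$ we have $\pi_*\Gamma N=(\pi_*N)[[z_1,\dots,z_n]]$. The Thom isomorphism identifies the map induced by $e_\lambda$ with multiplication by $c_1^E(\lambda)$. So inverting $\lambda$ localizes the homotopy groups at $c_1^E(\lambda)$.

In particular $\pi_*(N((z)))=(\pi_*N)((z))$. This identification can be iterated, because $N((z))$ is again a homotopy $E$-module. Similarly,
$$\pi_*\Gamma_3N=(\pi_*N)[[z,w]][z^{-1},w^{-1},F(z,w)^{-1}].$$

The expansions and $D(z)$ are linear over power series, and conjugation is semilinear over $z\mapsto\iota(z)$. They are therefore determined by their values on power series, and so they induce the algebraic operations of the same names.

Taking homotopy groups of $E\otimes\mathbb V$ now turns (S1)–(S4) into (V1), (V2′), (V4′) and (V5). The swap supplies the Koszul sign. Apply Lemma 2.1. ∎

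### 7.5 Proof of part 3

Choose a Thom class $U$ for $T$, normalized to be $1$ at $0\in X$. It identifies $E_*(X^T)$ with $V$, since $T$ has rank $\chi(\alpha,\alpha)$ on $X_\alpha$.

By (4) and (5), on $P\times X^2$ we have
$$T(zx+y)\simeq T(x)+T(y)+(z\otimes\theta)_{\mathbb R}.$$
Hence $m^*U=\kappa\,U(x)U(y)U_{z\otimes\theta}$ for a unit $\kappa$, where $U_{z\otimes\theta}$ is the complex Thom class.

By Lemma 7.2, $e_{(z,1)}(W)$ is the identity of $S^{\operatorname{tr}W}$ tensored with a map $S^0\to S^{z\otimes\zeta}((z))$ that is monoidal in $\zeta=W_{12}$. For $\zeta\in KU^0(K)$ with $K$ finite, composing with $U_{z\otimes\zeta}$ gives a class in $E^*(K)((z))$. This class takes sums to products. For a vector bundle $\zeta$ it is the Euler class of $z\otimes\zeta$. So it is $C_z(\zeta)$.

Therefore the Euler map pulls $m^*U$ back to $\kappa\,C_z(\theta)U(x)U(y)$. By naturality of the Thom isomorphism, $Y$ becomes formula (1). The sign is the Koszul sign in the Thom isomorphism for a product. ∎

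## 8. Examples

**Lattices.** Every symmetric integer matrix defines a point of $\mathcal H_n$, and hence a Hermitian datum on $(\mathbb Z\times BU)^n$. Theorems A(3) and B apply, whether the lattice is even or odd.

For instance, take $\theta=x\bar y$ on $\mathbb Z\times BU$ and $E=KU$, oriented by $L-1$. Then $g[\zeta]=(-1)^{\operatorname{rk}\zeta}\det(\zeta)^{-1}$. Writing $r=\operatorname{rk}x$, a solution of (K1)–(K4) is
$$u(x,y)=\det(y)^r,\qquad d(L,x)=L^{r(r-1)/2}.$$

**The basic obstructed datum.** Take the infinite unitary group $X=\Omega^\infty\Sigma KU$, with $q$ the generator in (7). This datum is not loop-even. By Theorem A, it has a structure of Joyce type exactly when $F_{11}\in2R$. In particular it has none in $KU$ or $MU$.

**Spin manifolds.** Let $M$ be a closed spin manifold of dimension $8k$. Multiplication followed by the $KO$-theoretic Gysin map is a symmetric form on $KO^M$. Its complexification is a Hermitian form on $KU^M$. So
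$$X=\operatorname{Map}(M,\mathbb Z\times BU),\qquad\theta(x,y)=\int_Mx\bar y$$
is a Hermitian datum, and Theorem B applies to every such $M$.

The obstruction occurs in this family. For $M=SU(3)$, the ring $KU^*(M)$ is exterior on the class $a\in KU^{-1}(M)$ of the standard representation and its conjugate $\bar a$ [Ho]. So $a\bar a$ generates the reduced even K-theory. That group contains the class of the top cell, whose integral is $\pm1$, and hence $\int_Ma\bar a=\pm1$. The loop $a$ shows that the datum is not loop-even.

If instead $H^{\rm odd}(M;\mathbb Z)=0$, then $H^*(M;\mathbb Z)$ is free by Poincaré duality, and $X\simeq(\mathbb Z\times BU)^n$. Theorem A(3) then makes the untwisted module $V$ a vertex $F$-algebra for every complex oriented $E$.

**Calabi–Yau fourfolds.** Let $M$ be a projective Calabi–Yau fourfold. Joyce's datum on the moduli stack of perfect complexes on $M$ is pulled back from the preceding datum by the standard comparison map (see [Bo, §2]). When $H^{\rm odd}(M;\mathbb Z)=0$, Theorem A(3) therefore makes the integral K-homology and the complex bordism of this stack into vertex $F$-algebras.

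This includes a smooth sextic containing a plane $\Pi$. There $\chi(\mathcal O_\Pi,\mathcal O_\Pi)=[\Pi]^2=21$ is odd. So $\theta$ is neither a double nor of the form $\zeta(x,y)+\overline{\zeta(y,x)}$, and the local constructions of [GU] and [Liu] do not apply to it.
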